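\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{crl}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}
\newtheorem{rk}{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}

\title{Pairings and the Genus of Spanning Surfaces\\ of Free Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the pairing criterion of Fedoseev and Manturov from discs to checkerboard surfaces of any genus, and from odd diagrams to an inequality for all diagrams of free knots. The inequality has an error term counting certain triple points, which vanishes for projections of surfaces from dimension four. When it vanishes and at most one chord is even, we obtain an exact formula for the least genus.
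\end{abstract}

Manturov's theory of {\em parity} \cite{Parity} divides the crossings of a free knot into even and odd ones. If the even crossings are smoothed and the odd ones are kept, the result is a combination of pictures which remembers a great deal about the knot. Parity also gave obstructions to the sliceness of free knots \cite{Cobordism}.

Fedoseev and Manturov \cite{FM} proposed to smooth the even double lines of a spanning disc in the same manner. Their criterion states that a diagram with only odd chords is slice exactly when its chords admit a pairing with no intersections. Versions for links and for cylinders are given in \cite{FM2}. These criteria concern genus zero. Our main result treats every genus and every diagram; the terms in it are defined below.

\begin{thm}\label{main}
Let $K$ be a diagram of a free knot with $e$ even chords. If $K$ has a checkerboard spanning surface of genus $g$ and defect $c$, then it has a proper pairing $\PP$ with
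$$g(\PP)\le g+c+\lfloor e/2\rfloor .$$
In particular, if $K$ is odd or has just one even chord, then the least genus of an acyclic checkerboard spanning surface equals the least genus of a proper pairing.
\end{thm}

Every disc is checkerboard. {\em Acyclic} means $c=0$, and this holds for the projection of every checkerboard slice surface of a virtual knot.

We have not been able to remove the term $c$. For $g=e=0$ the criterion of \cite{FM} is stated without it. However, the smoothing argument given there has a gap (Remark \ref{gap}), so we do not use that criterion. We recover it for acyclic discs and for discs lying in a 3-manifold, but not for arbitrary discs. In the version of our theorem for links, the term $c$ is really necessary (Example \ref{ears}).

\medskip

We turn to the definitions, following \cite{Cobordism,FM,FM2}. A diagram of a free link is a framed 4-graph. It is obtained from oriented {\em core circles} by identifying the two ends of each of finitely many {\em chords}. For a knot diagram with $n$ chords, number the ends $1,\dots,2n$ along the circle. A chord is {\em even} if it is linked with an even number of chords, that is, if the numbers of its ends have different parities. Otherwise it is {\em odd}.

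A {\em spanning surface} is a compact oriented surface $S$ without closed components, bounded by the core circles, together with a map onto a 2-complex. This map must have the local models of a generic map to $\R^3$: embedded points, double lines, triple points and cusps. Double lines meet the boundary transversally, exactly at the vertices of the diagram. No ambient 3-manifold is assumed. The components of $S$ are called {\em sheets}, and the preimages of the double lines are called {\em double curves}. A double line goes straight through a triple point, so that three {\em branches} of double lines and three {\em leaves} of $S$ pass through such a point.

The surface is {\em checkerboard} if the regions cut out by the double curves can be coloured black and white so that the colour changes across each curve. The double curves form a relative cycle modulo 2, hence a disc is checkerboard.

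On a checkerboard surface the Gaussian parity of \cite{Cobordism} can be described as follows. Give each segment of a double curve its {\em black direction}, as a part of the boundary of a black region. At a crossing of two curves, one curve is directed towards the crossing from both sides and the other is directed away from it. A double line is {\em odd} if the black directions of its two preimages agree, and {\em even} otherwise. Both directions reverse at a triple point, so this is constant along the line. We need three properties.
\begin{enumerate}
\item[(P1)] A line ending at a cusp is even. Indeed, a directed curve is folded in two there.
\item[(P2)] One or three of the branches at a triple point are even. Indeed, three of the six curves on the leaves are directed towards the point. An even branch accounts for one of them, and an odd branch for none or two.
\item[(P3)] A line ending at a vertex of a knot diagram has the parity of the corresponding chord. Indeed, along the core circle the black directions point alternately into and out of $S$.
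\end{enumerate}

\begin{dfn}
Let $\E$ be a set of double lines. Put an {\em arrow} on each of them, that is, an orientation of the whole line (unrelated to black directions). Consider a triple point with all three branches in $\E$, and view its leaves as coordinate planes in oriented $\R^3$. Each leaf then has a positive side. The point is {\em cyclic} if all three arrows point to the positive sides of the leaves they cross, or all three point to the negative sides. The {\em defect} of $\E$ is the least number of cyclic points over all choices of arrows.

The {\em defect of a checkerboard surface} is that of the set of its even lines. The surface is {\em acyclic} if its defect is zero.
\end{dfn}

Suppose that $S$ is the generic projection of a smooth surface embedded in $M\times\R$, where $M$ is an oriented 3-manifold. Direct each double line along $n_{\rm upper}\times n_{\rm lower}$, the vector product of the positive normals. At a triple point, let $n_1,n_2,n_3$ be the normals from top to bottom. The arrows $n_2\times n_3$, $n_1\times n_3$, $n_1\times n_2$ equal $n_1,-n_2,n_3$ up to a common sign. So there are no cyclic points.

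A {\em pairing} $\PP$ of a knot diagram \cite{FM} divides its chords into single chords and pairs, and in each pair it matches the ends of one chord with the ends of the other. The chord diagram $C(\PP)$ consists of the single chords and of the chords joining matched ends. We call $\PP$ {\em proper} if its single chords are exactly the even chords, and each chord of $C(\PP)$ joins two ends whose numbers have different parities. Let $f$ be the number of circles obtained by oriented surgery on the core circle along all chords of $C(\PP)$. The {\em genus} of the pairing is
$$g(\PP)=\frac{n+1-f}{2}.$$
It is zero exactly when the chords of $C(\PP)$ are pairwise unlinked, that is, when $\PP$ has no intersections.

Every pairing gives a spanning surface of genus $g(\PP)$. Attach an untwisted band to a collar of the core circle for each chord of $C(\PP)$, and cap the $f$ new circles with discs. Extend the cores of the bands across the collar. Glue these arcs in pairs as $\PP$ prescribes, and fold the arc of each single chord at a cusp. There are no triple points. If $\PP$ is proper, the alternating colouring of the collar extends over the bands and discs, so the surface is checkerboard and acyclic. Hence the second assertion of Theorem \ref{main} follows from the first.

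\begin{exm}
Let $e$ be odd, and take the diagram with Gauss word $12\dots e\,12\dots e$. All its chords are even. Its only proper pairing has $f=2$ and genus $\lfloor e/2\rfloor$. On the other hand, matching the ends $i$ and $2e+1-i$ gives a spanning disc with no triple points. So the inequality of Theorem \ref{main} is attained for every odd $e$.
\end{exm}

The inequality remains strong for a typical diagram, in which about half of the chords are even.

\begin{crl}
Let $\varepsilon>0$. Among the chord diagrams on $2n$ numbered points, the proportion of those having an acyclic checkerboard spanning surface of genus at most $(\frac18-\varepsilon)n$ tends to zero. Among odd diagrams the same holds with $\frac14$ in place of $\frac18$.
\end{crl}

\begin{proof}
By the Harer--Zagier formula \cite{HZ}, the sum of $N^f$ over all chord diagrams on $2n$ points equals $(2n-1)!!\sum_{k\ge1}2^{k-1}\binom{n}{k-1}\binom Nk$. For $N=n$ this is at most $16^nn^n$. Thus there are at most $16^nn^{2h}$ possibilities for $C(\PP)$ with $g(\PP)\le h$. To recover $K$ we choose the single chords, divide the others into pairs and match their ends, in at most $4^nn^{(n-e)/2}$ ways. By Theorem \ref{main}, at most $64^nn^{2g+(n+e)/2}$ diagrams with $e$ even chords have a surface of the stated kind with genus at most $g$.

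The total number of diagrams with $e$ even chords is at most $\binom ne n!$, while $(2n-1)!!\ge 2^nn!/(2n+1)$. Hence almost all diagrams have $e\le(\frac12+\varepsilon)n$, and the first claim follows. For even $n$ there are $((n-1)!!)^2\ge(n-1)!$ odd diagrams, which gives the second claim.
\end{proof}

For links we have a result with no checkerboard assumption.

\begin{thm}\label{links}
Let $F$ be a sheet of genus $g$ of a spanning surface of a free link, and suppose that no chord has both ends on $\partial F$. Let $c$ be the defect of the set of lines along which $F$ meets itself. Then $F$ can be replaced by a connected orientable sheet of genus $g+c$ which has the same boundary circles and does not meet itself. The other sheets and the double lines between them are unchanged.
\end{thm}

For example, take a two-component diagram in which every crossing involves both components. Two spanning sheets of defect zero can then be replaced by sheets of the same genera with no cusps and no triple points. So the possible pairs of genera are found by listing the pairings of the crossings.

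\begin{exm}\label{ears}
Theorem \ref{links} is false without the term $c$.

Let $\delta\colon\R/6\mathbb Z\to S^2$ be a circle with three outward curls and with crossings $\delta(0)=\delta(1)$, $\delta(2)=\delta(3)$, $\delta(4)=\delta(5)$. Glue $\delta(t)$ to $\delta(t')$, where $t'=t+3$. This gives one double line and one triple point. Remove a disc from each of the five regions (the outer one, the central one and the three curls), and call the resulting planar sheet $F$.

Choose parameters $0<a<b<1$, $2<u<3$ and $4<v<5$. Through each of the eight points $a,b,u,v,a',b',u',v'$ of $\delta$ draw a transversal arc joining the two adjacent boundary circles, keeping the arcs disjoint. Their ends lie in the cyclic orders
$$b\;a\;v'\;u\;a'\;b'\;v\;u'\quad\hbox{on the outer circle},\qquad a'\;b'\;u'\;v'\quad\hbox{on the central circle}.$$
For each $t\in\{a,b,u,v\}$ take a disc $D_t$ with two crossing diameters, and glue these to the arcs through $t$ and $t'$ so as to form a triple point. We obtain a spanning surface whose sheets are $F$ and four discs.

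Suppose that $F$ is replaced by a planar sheet which does not meet itself. Then each $D_t$ contains two disjoint double arcs. Hence the end $t$ on the outer circle is joined either to the end $t'$ on the outer circle or to the end $t'$ on the central circle. Say that $t$ is of the first or of the second kind accordingly.

An arc of the first kind separates the planar sheet. If $a$ or $b$ is of the first kind, then its arc separates $u$ from $u'$, $v$ from $v'$, and $u$ from $v$. So $u$ and $v$ are both of the second kind, and the central circle lies on both sides of the arc, which is absurd. The same argument applies to $u$, using $a$ and $v$, and to $v$, using $a$ and $u$. Thus all four letters are of the second kind. But four disjoint arcs joining two circles of a planar surface cannot meet them in the cyclic orders $b\,a\,u\,v$ and $a\,b\,u\,v$.
\end{exm}

\begin{rk}\label{gap}
The proof of the smoothing lemma of \cite{FM} (Lemma 1 of the arXiv version) keeps track of the number of components, but not of the genus. Smoothing two branches at a triple point joins its three leaves into one and lowers the Euler characteristic by two. This is the familiar difficulty in Dehn's lemma. In the generality in which it is used in \cite{FM2}, that smoothing lemma would give the planar sheet excluded in Example \ref{ears}.
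\end{rk}

We keep the idea of smoothing from \cite{FM}, but we do not choose the smoothings one after another. We consider a family of smoothings with a fixed Euler characteristic, and show that an odd number of them are orientable and have no unwanted components.

The count is modelled on the argument of Lee and Rasmussen \cite{Lee,Ras} in Khovanov homology, taken modulo 2 as in \cite{BN}. Smoothings of projected surfaces which vary from one segment of a double line to the next also appear in \cite{KKKMN}. For classical knots, Lemma \ref{smoothing} below gives the known slice--Bennequin inequality \cite{Rud}, and a geometric proof of the Milnor conjecture by smoothing double curves has recently been given in \cite{Mil}.

\begin{lm}\label{smoothing}
Let $F$ be a sheet, and let $\E$ be a set of double lines along which $F$ meets itself, such that no triple point has exactly two branches in $\E$. Choose arrows on $\E$, and let $c$ be the number of cyclic points. Let $w$ be the number of vertices of the diagram at which an arrow ends, minus the number at which an arrow starts. Let $B$ be a non-empty union of boundary circles of $F$ containing the preimages of all these vertices, and let $B'$ be its oriented smoothing at them.

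Then $F$ can be replaced by an oriented surface $F'$ with boundary $B'\cup(\partial F\setminus B)$ so that:
\begin{enumerate}
\item every component of $F'$ meets $B'$, and $F'$ induces the given orientation on $B'$;
\item $\chi(F')=\chi(F)+w-2c$;
\item the lines of $\E$ disappear, together with the cusps and triple points on them. The other lines change only at triple points with one branch in $\E$. There each half of one remaining branch is joined to a half of the other.
\end{enumerate}
\end{lm}

\begin{proof}
{\em Nodes and edges.} At each cyclic point, reverse the arrow on a short segment of one branch passing through it. The point is no longer cyclic, and the ends of the segment are a source and a sink of the arrows. The following points will be called {\em nodes}:
\begin{itemize}
\item the triple points with three branches in $\E$;
\item the $c$ sources and $c$ sinks just created, and the cusps of $\E$, each of which is also a source or a sink;
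\item the ends of $\E$ on the boundary;
\item one {\em auxiliary} point on each closed line of $\E$ which has no other nodes.
\end{itemize}
The nodes cut $\E$ into directed {\em edges}. Remove from $F$ small discs around the preimages of the interior nodes. In the remaining connected surface $F^\circ$ the preimages of the edges are disjoint properly embedded arcs. They cut $F^\circ$ into {\em pieces}.

Four sides of pieces meet along an edge, two from each leaf. A {\em smoothing} of the edge glues the two sides from one leaf to the two sides from the other, in one of two ways. One way respects the orientation $o_0$ of $F$; we call the other {\em reversing}. A {\em state} is a choice of smoothing on every edge. We record it at a node by the set $I$ of half-edges with the reversing smoothing.

\smallskip
{\em Circles at a triple node.} Let $x,y,z$ be the half-edges on the positive sides of the leaves, and let $\bx,\by,\bz$ be the opposite ones. The node is not cyclic. After permuting the letters and, if necessary, reversing the orientation of the local $\R^3$, we may assume that
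$$x,\ y,\ \bz\ \hbox{ enter the node},\qquad \bx,\ \by,\ z\ \hbox{ leave it}.$$
A small sphere around the node meets the leaves in three great circles, and a state smooths their six crossings. For $I=\emptyset$ we get three circles: the boundaries $C_+$ and $C_-$ of the positive and negative octants, and a circle $C_0$ which passes the crossings in the order $x,\by,z,\bx,y,\bz$. The unbarred crossings lie between $C_0$ and $C_+$, and the barred ones between $C_0$ and $C_-$.

Changing the smoothing at $p\ge1$ unbarred crossings turns $C_0\cup C_+$ into $p$ circles, one for each of the arcs into which they cut $C_0$. Suppose that $I$ also contains $q$ barred letters. Then the total number of circles is $p+1$ for $q=0$ and $p$ for $q=1$. For $q=2$ it is $p+1$ if the two barred crossings lie on the same arc, and $p-1$ otherwise. The same holds with barred and unbarred letters exchanged.

Consider the ten sets $I$ in the left column below. To the right of each we list all sets $J$ obtained from it by adding one entering half-edge or deleting one leaving half-edge.
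$$
\begin{array}{c|ccc}
I&\multicolumn{3}{c}{J}\\ \hline
\emptyset & x & y & \bz\\
xz & x & xz\bz & xyz\\
yz & y & yz\bz & xyz\\
\bx\bz & \bz & x\bx\bz & y\bx\bz\\
xz\bx\bz & xz\bz & x\bx\bz & xyz\bx\bz\\
yz\by\bz & yz\bz & y\by\bz & xyz\by\bz\\
xy\bx\by & xy\bx & xy\by & xy\bx\by\bz\\
xyz\bx & xy\bx & xyz\bx\bz & xyz\\
xyz\by & xy\by & xyz\by\bz & xyz\\
y\bx\by\bz & y\bx\bz & y\by\bz & xy\bx\by\bz
\end{array}
$$
Each $I$ gives three circles. The set $J=xyz$ occurs four times, through changes at $x,y,\bx,\by$. Every other $J$ occurs twice and gives two circles.

\smallskip
{\em The surfaces.} Call a state {\em admissible} if $I$ is one of these ten sets at each triple node, contains both half-edges or neither at each auxiliary node, and is empty at every other node.

For an admissible state $s$, glue the pieces accordingly. This leaves three boundary circles at each triple node and two at every other interior node. At a sink, join the two circles by an annulus so that $o_0$ extends over it. At all other interior nodes cap the circles with discs. Call the result $F_s$.

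Cutting and regluing along arcs preserves the Euler characteristic. So compared with $\chi(F)$ we gain one at each cusp which is a source, lose one at each cusp which is a sink, and lose two at each of the other $c$ sinks. Every non-closed line has one beginning and one end, so the source cusps outnumber the sink cusps by $w$. Thus $F_s$ satisfies (2).

Where an edge passes through a third leaf, the four halves of double curves on that leaf are glued to curves on the four sides of the edge. Reconnect them in the way in which the sides are glued. This joins adjacent halves, so it removes the crossing on the third leaf and gives (3). It remains to find $s$ for which (1) holds.

\smallskip
{\em The count.} Let $o$ be a choice of orientation on every piece. A smoothing {\em fits} $o$ if the sides which it glues together induce opposite directions on the edge. Suppose that some smoothing of an edge fits $o$. Then there are two cases:
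\begin{itemize}
\item $o$ is continuous across the edge in both leaves, and exactly one smoothing fits;
\item $o$ reverses across the edge in both leaves, and both smoothings fit.
\end{itemize}
In the second case call the edge {\em loose}.

Let $N$ be the number of pairs $(s,o)$ such that $s$ is admissible and fits $o$, no edge entering a sink is loose, and $o=o_0$ on all pieces meeting $B$. The condition at a sink says that $o$ agrees with $o_0$ on both circles there or on neither, that is, that $o$ extends over the annulus. Hence for fixed $s$ we are counting the orientations of $F_s$ which induce the given orientation on $B'$. Their number is $0$ or $2^k$, where $k$ is the number of components missing $B'$. So it is enough to prove that $N$ is odd.

Now fix an orientation $o$ occurring in some pair. If no edge is loose, then $o$ is an orientation of the connected surface $F^\circ$, so $o=o_0$. This orientation occurs in exactly one pair, in which no smoothing is reversing. We show that if some edge is loose, then $o$ occurs in an even number of pairs.

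Let $H$ be the set of halves of loose edges, and let $V$ be the vector space over $\mathbb Z_2$ whose basis consists of the subsets of $H$. If $h\in H$ enters its node, let the operator $d_h$ add $h$ to a subset; if $h$ leaves its node, let $d_h$ delete it. The value is zero when the operation is impossible. Put $d=\sum_h d_h$.

On the edges which are not loose, the smoothing is determined by $o$. So a subset of $H$ determines a set $I$ at each node. Let $U\in V$ be the sum of those subsets for which all these sets $I$ are admissible. Let $\lambda\colon V\to\mathbb Z_2$ take the value $1$ on the unions of whole edges and $0$ on the other subsets. Then $\lambda(U)$ is the number of pairs containing $o$, modulo 2.

We have $\lambda d=0$. Indeed, let $h$ be the entering half and $h'$ the leaving half of a loose edge. Both $\lambda d_h$ and $\lambda d_{h'}$ equal $1$ exactly on the subsets consisting of $h'$ and some other whole edges, so they cancel.

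We also have $dU=0$. Since $U$ is a tensor product over the nodes, this can be checked at each node separately. At sinks and boundary nodes there are no loose edges. At a source we have $I=\emptyset$, and there is nothing to delete. At an auxiliary node on a loose edge, the two admissible sets have the same image.

At a triple node, the coefficient of $J$ is the number of rows of the table which contain $J$ and in which both $I$ and $J$ fit $o$. Suppose that $J$ fits $o$, so that its circles are oriented by $o$.
\begin{itemize}
\item Let $J\ne xyz$. Passing from $J$ to either of the two corresponding sets $I$ increases the number of circles. A surgery which does not respect orientations cannot do that. Hence both sets $I$ fit $o$, and the coefficient is even.
\item Let $J=xyz$. The coefficient is the number of loose half-edges among $x,y,\bx,\by$. These four half-edges lie in one leaf, and $o$ reverses an even number of times as we go round the node in that leaf.
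\end{itemize}

Finally, choose $h\in H$, and let $t$ be the operator opposite to $d_h$: it deletes $h$ if $d_h$ adds it, and conversely. Then $td_h+d_ht=1$, and $t$ commutes with the other summands of $d$. Hence $td+dt=1$, and
$$\lambda(U)=\lambda\,t\,(dU)+(\lambda d)\,tU=0 .$$
So $N$ is odd, and some $F_s$ is the required surface $F'$.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be the given surface, let $B=\partial F$, and let $\E$ be the set of even lines. By (P2), Lemma \ref{smoothing} applies. Choose arrows with $c$ cyclic points. Reversing all of them if necessary, we may assume that $w\ge0$. By (P3) we have $w\equiv e\pmod 2$, so $(e-w)/2\le\lfloor e/2\rfloor$.

By (P1) and (P2), every cusp and every triple point lies on $\E$. So the new surface $F'$ has neither. Its non-closed double curves are $n-e$ disjoint arcs glued in pairs, and they pair the odd chords. Leaving the even chords single, we obtain a pairing $\PP$.

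This pairing is proper. At a triple point with two odd branches, the black direction points inwards on both halves of one branch and outwards on both halves of the other. By part (3) of the lemma, the black directions are therefore coherent along each new arc. Hence each arc joins an end where the black direction points into the surface to an end where it points out. The numbers of two such ends have different parities.

Take a regular neighbourhood of the union of $\partial F'$ and the arcs. Its Euler characteristic is $-(n-e)$. The boundary $\partial F'$ is obtained from the core circle by oriented surgery along the even chords, and $F'$ is oriented compatibly with it. So the frontier of the neighbourhood consists of the $f$ circles in the definition of $g(\PP)$. The rest of $F'$ is bounded by these circles and has no closed components, so its Euler characteristic is at most $f$. Therefore
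$$1-2g+w-2c=\chi(F')\le f-n+e=1-2g(\PP)+e .$$
This gives $g(\PP)\le g+c+(e-w)/2\le g+c+\lfloor e/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{links}]
Let $\E$ be the set of all lines along which $F$ meets itself. If two branches at a triple point belong to $\E$, then all three leaves lie in $F$, so the third branch belongs to $\E$ too. No line of $\E$ reaches the boundary, so $w=0$ and we may take a single boundary circle for $B$. Lemma \ref{smoothing} gives a connected oriented surface with the same boundary circles, no self-intersections and Euler characteristic $\chi(F)-2c$.
\end{proof}

\begin{rk}
For an odd diagram, the defect of a spanning disc is also harmless when the complex is properly embedded in a 3-manifold. Take two copies of the disc, and glue even lines within each copy and odd lines between the copies. By (P1) and (P2) this is a double covering of the complex, and it extends to a regular neighbourhood. Each copy has no singularities near its boundary, so by Dehn's lemma \cite{Pap} its boundary bounds an embedded disc in the covering. In general position the projection of that disc has no cusps and no triple points. Hence it gives a pairing with no intersections.

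We do not know whether the term $c$ can be dropped from Theorem \ref{main} in general, even for discs.
\end{rk}

\end{document}
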